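# Probability distribution of velocity gradients in the Burgers equation with correlated noise

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine both tails of the distribution of the velocity gradient $u'$ in the steady state of the one-dimensional Burgers equation with noise variance $\propto k^{-2\sigma}$, for $1/2<\sigma<3/2$. We prove matching upper and lower bounds, uniformly as the viscosity tends to zero. For negative $u'$, the density averaged over logarithmic bins decays as $|u'|^{-3/2-3/(4\sigma)}$ up to $|u'|\sim u_{\rm rms}^2/\nu$, where a cutoff $\exp(-c|u'|^{3/2})$ sets in. In this range of $\sigma$, the exponent $5/2$ reported from simulations is therefore correct only at $\sigma=3/4$. For positive $u'$ the tail is $\exp(-cu'^{\,3/2+\sigma})$, which is heavier than Polyakov's cubic law. We obtain the Reynolds number dependence of every positive moment of $|u'|$. We also show that the velocity and the KPZ height are not gaussian.

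## I. Introduction

The stochastic Burgers equation is a standard test of ideas about intermittency. In one dimension it reads

$$\partial_tu+u\,\partial_xu=\nu\,\partial_x^2u+\zeta .\tag{1.1}$$

We take a periodic box and a gaussian noise $\zeta$ that is white in time and has spectrum $Dk^{-2\sigma}$. The substitution $u=-\partial_xh$ gives the KPZ equation. Our subject is the distribution of $u'=\partial_xu$.

Most work on this distribution assumes a smooth force. Polyakov [1] predicted the tails $\exp(-cu'^3)$ for positive $u'$ and $|u'|^{-5/2}$ for negative $u'$. Gotoh and Kraichnan [2] argued for the exponent $3$, and E and coworkers [3] derived $7/2$ from the formation of shocks. Instanton calculations give the cubic right tail [4], a far left tail $\exp(-c|u'|^{3/2})$ [5], and a cubic tail for the velocity itself [6]. Boritchev and Kuksin [7] proved sharp bounds on Sobolev norms and structure functions. Bec and Khanin [8] review the subject.

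Power-law noise was simulated by Chekhlov and Yakhot [9], Hayot and Jayaprakash [10], and Mitra et al. [11]. Yakhot and Chekhlov [12] observed an algebraic tail for negative velocity differences, and Boldyrev [13] extended Polyakov's closure to such forces. The rigorous tail estimates that we know for rough noise concern norms of $u$ at fixed viscosity; see De Vecchi, Janák and Priola [14].

Verma [15] surveyed $-1\le\sigma\le6$ numerically. He reported that $P(u')$ behaves roughly as $|u'|^{-5/2}$ for negative $u'$ whenever $\sigma>1/2$, and that $P(u)$ and $P(h)$ are gaussian.

We settle these questions for $1/2<\sigma<3/2$. For smaller $\sigma$ the gradient is not a function unless the noise is cut off. For larger $\sigma$ the force itself is differentiable, apart from the marginal case $\sigma=3/2$.

We measure lengths in units of the dissipation scale, which is proportional to $(\nu^3/D)^{1/(3+2\sigma)}$, and choose the unit of time so that $\nu=1/2$ and

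$$\langle\zeta(x,t)\zeta(x',t')\rangle=\delta(t-t')\,\frac1L\sum_{k\in(2\pi/L)\mathbb Z\setminus\{0\}}|k|^{-2\sigma}e^{ik(x-x')}.\tag{1.2}$$

The box length $L$ is then the only parameter, and the inviscid limit is $L\to\infty$. Put

$$\alpha=\frac{2\sigma}3,\qquad a=\frac12+\frac1{2\alpha}=\frac12+\frac3{4\sigma},\qquad U=L^\alpha,\qquad {\rm Re}=UL=U^{2a}.$$

Thus $1/3<\alpha<1$ and $1<a<2$.

We write $X_\pm=\max(\pm X,0)$ and $\|X\|_q=\langle|X|^q\rangle^{1/q}$. The positive constants $c,C$ may change from line to line and depend only on $\sigma$ unless indicated. The symbol $\asymp$ means equality up to such constants.

**Theorem.** *Let $1/2<\sigma<3/2$ and $L\ge L_0(\sigma)$. Let $u$ be a statistically stationary and homogeneous solution of (1.1)–(1.2) with zero spatial mean. Then for every $g\ge1$,*

$$c\,g^{-a}e^{-C(g/U^2)^{3/2}}\le\Pr(u'<-g)\le C\,g^{-a}e^{-c(g/U^2)^{3/2}},\tag{1.3}$$

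$$e^{-Cg^{3/2+\sigma}}\le\Pr(u'>g)\le Ce^{-cg^{3/2+\sigma}}.\tag{1.4}$$

*Moreover $\|u\|_2\asymp U$, and for $y\ge1$,*

$$e^{-Cy^3}\le\Pr(|u|>yU)\le Ce^{-cy^3}.\tag{1.5}$$

*The last two statements also hold with $u$ replaced by $h/L$, where $h$ is measured from its spatial mean.*

The exponent $a$ can be guessed by reasoning in the manner of Nelkin [16]. Shocks of strength $s$ should be a distance $s^{1/\alpha}$ apart, and have width $1/s$ and slope $s^2$. They would then fill a fraction $s^{-2a}$ of the box. The proof does not assume this picture and uses no closure.

The paper is organized as follows. Section II derives a balance equation for velocity differences. Section III bounds these differences and proves (1.5). Sections IV and V prove (1.4) and (1.3), and Section VI discusses the results. The Appendix records the regularity that justifies our manipulations.

## II. Balance equation for velocity differences

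The difference of the noise at two points a distance $r$ apart has intensity

$$B(r)=\frac2L\sum_k|k|^{-2\sigma}(1-\cos kr).$$

Comparison with an integral gives

$$B(r)\le Cr^{2\sigma-1}\ \ (r>0),\qquad B(r)\ge cr^{2\sigma-1}\ \ (r\le L/4).\tag{2.1}$$

Let $f(x)$ and $R(x)$ be the mean and the variance of $u$ over the interval $[x,x+\epsilon]$. Averaging (1.1) over this interval gives

$$\partial_tf+ff'=m'+\zeta_\epsilon,\qquad m=\tfrac12(f'-R).$$

The averaging multiplies the noise spectrum by $(2/k\epsilon)^2\sin^2(k\epsilon/2)$. The corresponding intensity $B_\epsilon$ therefore satisfies $0\le B-B_\epsilon\le C\epsilon^{2\sigma-1}$.

Let the subscripts $1$ and $2$ refer to the points $x_1=x$ and $x_2=x+r$, and put $v=v(r)=f_2-f_1$. Take $F\in C^2$ with $F''$ of polynomial growth, and define $G$ by

$$G(0)=0,\qquad G'(v)=vF'(v)-F(v).$$

For any homogeneous solution,

$$\partial_t\langle F(v)\rangle+\partial_r\langle G(v)\rangle=\tfrac12B_\epsilon(r)\langle F''(v)\rangle-\langle F''(v)\,v'\,(m_2-m_1)\rangle .\tag{2.2}$$

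To prove this, apply Itô's formula to $F(v)$. The advection term is $F'(v)(f_1v'+vf_2')$. Averages of $x$-derivatives vanish, so

$$\langle F'f_1v'\rangle=-\langle Ff_1'\rangle=-\langle Ff_2'\rangle.$$

Since $\partial_rv=f_2'$, the advection term has average $\partial_r\langle G\rangle$. An integration by parts gives the last term of (2.2).

Letting $\epsilon\to0$, we obtain for $v=u(x+r)-u(x)$

$$\partial_t\langle F\rangle+\partial_r\langle G\rangle=\tfrac12B\langle F''\rangle-\tfrac12\langle F''v'^2\rangle .\tag{2.3}$$

This is the master equation of Refs. [1, 3], before any closure. Related identities are used for regularity estimates in Ref. [17].

We take $\epsilon=0$ except in Section V C. The time derivative vanishes except in Section V D.

## III. Velocity differences and the distributions of $u$ and $h$

### A. Positive differences

Take $F=v_+^{q-1}$ with $q>3$, so that $G=\frac{q-2}{q}v_+^q$. Dropping the last term of (2.3) and using Hölder's inequality gives

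$$\partial_r\langle v_+^q\rangle\le\tfrac12q(q-1)B\,\langle v_+^q\rangle^{1-3/q}.$$

Hence

$$\|v_+\|_q^3\le\tfrac32(q-1)\int_0^rB\le Cq\,r^{3\alpha}.\tag{3.1}$$

By continuity this also holds at $q=3$. Since $\langle v\rangle=0$, we have $\langle|v|\rangle\le Cr^\alpha$.

Define the *rise* of $u$ on an interval $I$ by

$$\rho(I)=\sup\{u(y)-u(x):\ x\le y,\ \ x,y\in I\}.$$

Every subinterval of $I$ is, up to its end points, a union of dyadic subintervals with at most two from each generation. For $q\ge4$, Eq. (3.1) therefore gives

$$\|\rho(I)\|_q\le Cq^{1/3}\sum_{j\ge0}2^{j/q}(2^{-j}|I|)^\alpha\le Cq^{1/3}|I|^\alpha .\tag{3.2}$$

Equivalently, $\Pr(\rho(I)>s)\le C\exp(-cs^3/|I|^{3\alpha})$.

### B. Oscillation of the velocity

Let $J$ be an interval, and let $N_s(J)$ count its dyadic subintervals, including $J$ itself, whose rise exceeds $s$. Summing over generations gives, for $p\ge1$,

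$$\|N_s(J)\|_p\le C_p|J|s^{-1/\alpha},\qquad \langle N_s([0,L])\rangle\le CLs^{-1/\alpha}e^{-c(s/U)^3}.\tag{3.3}$$

Write $\omega(I)=\max_Iu-\min_Iu$, and let $\Delta_Ju$ be the increment of $u$ across $J$. For non-overlapping intervals $I_i\subset J$ we claim that

$$\sum_i(\omega(I_i)-s)_+\le2sN_s(J)+s+|\Delta_Ju|.\tag{3.4}$$

Indeed, the maximal dyadic subintervals with rise at most $s$ divide $J$ into $N_s+1$ pieces. On each piece, let $w$ be the running minimum of $u$ from the left. Then $0\le u-w\le s$. The function $w$ is nonincreasing except for at most $N_s$ upward jumps, each of size at most $s$. Its total variation is therefore bounded by the right side of (3.4). Finally, $\omega(I_i)-s$ is at most the variation of $w$ on $I_i$, which proves the claim.

Now take $J=[0,L]$ and $\lfloor L/r\rfloor$ intervals of length $r\le L$. If $N_s=0$, periodicity gives $\omega(J)\le2s$. Otherwise we use (3.4). In both cases at most $3N_s$ of the intervals have $\omega>2s$. By homogeneity, $\omega_r=\omega([0,r])$ satisfies

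$$\Pr(\omega_r>s)\le Cr\,s^{-1/\alpha}e^{-c(s/U)^3}.\tag{3.5}$$

This derivation used only (3.2) and homogeneity. Integration in $s$ gives

$$\|\omega_r\|_p\le C_pr^\alpha\ \ (p<1/\alpha),\qquad \langle|v|^p\rangle\le\frac rL\,(Cp^{1/3}U)^p\ \ (p\ge3).\tag{3.6}$$

### C. The distributions of $u$ and $h$

We shall use the following standard fact. If $\|X\|_q\asymp q^{1/\theta}$ for all large $q$, then

$$e^{-Cy^\theta}\le\Pr(|X|>y)\le Ce^{-cy^\theta}\qquad(y\ge1).\tag{3.7}$$

The upper bound is Chebyshev's inequality. The lower bound follows from the Paley–Zygmund inequality,

$$\Pr\big(|X|>\tfrac12\|X\|_q\big)\ge\tfrac14\big(\|X\|_q/\|X\|_{2q}\big)^{2q}.$$

Since $u$ has zero mean, $\max|u|\le2\rho([0,L])$. Thus $\|\max|u|\|_q\le CV$ for $q\ge2$, where $V=q^{1/3}U$. The same bound holds for $h/L$.

For the converse, let $\hat u=L^{-1}\int ue^{-2\pi ix/L}dx$, and integrate its equation over a time $\delta L/V$. The noise contributes a gaussian variable with $L^q$ norm at least $c\sqrt\delta\,V$. By the bound just proved, the nonlinear and viscous terms contribute at most $C\delta V$. Stationarity gives

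$$c\sqrt\delta\,V\le2\|\hat u\|_q+C\delta V.$$

Taking $\delta$ small, we find $\|\hat u\|_q\ge cV$. By homogeneity, $\|u\|_q\ge\|\hat u\|_q$ and $\|h/L\|_q\ge\|\hat u\|_q/2\pi$. Equation (3.7) now proves (1.5) for $u$, for $h/L$, and also for $\hat u$.

## IV. Positive gradients

### A. A differential inequality for the structure functions

We now keep the dissipation term of (2.3), which links velocity differences to gradients. Fix a sign and $q\ge3$, and put

$$y(r)=\|v_\pm\|_q,\qquad \psi(r)=\langle v_\pm^{q+1}\rangle,\qquad K=\|(u')_\pm\|_q .$$

We may assume $K>0$. Take $F=v_\pm^q$, so that $G=\pm\frac{q-1}{q+1}v_\pm^{q+1}$, and let $\phi=\langle F\rangle=y^q$. By homogeneity,

$$\phi_r=\langle F'u_2'\rangle=\langle F'u_1'\rangle,\qquad\phi_{rr}=\langle F''u_1'u_2'\rangle .$$

Since $F'^2=\frac q{q-1}FF''$, the Cauchy–Schwarz inequality gives

$$4\phi_r^2\le\frac q{q-1}\,\phi\,\langle F''(u_1'+u_2')^2\rangle.$$

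Using $v'^2=(u_1'+u_2')^2-4u_1'u_2'$, we obtain

$$\langle F''v'^2\rangle\ge4\,\frac{q-1}q\,\frac{\phi_r^2}\phi-4\phi_{rr}=-4q\,y^{q-1}y_{rr}.$$

Substitution in (2.3) yields

$$-y_{rr}\le\frac{qB}{4y}\mp\frac{q-1}{2q(q+1)}\,\frac{\psi_r}{y^{q-1}}.\tag{4.1}$$

The formula for $\phi_r$ shows that $y_r\to K$ as $r\to0$. With Hölder's inequality it also shows that $y_r\le K$.

Let $r_*$ be the first point at which $y_r=K/2$. It exists because $y(L)=0$. On $[0,r_*]$ we have $Kr/2\le y\le Kr$. We integrate (4.1) over this interval, and integrate the last term by parts using $\psi=O(r^{q+1})$. The result is

$$\frac K2\le\frac{Cq}K\,r_*^{2\sigma-1}\mp\frac{q-1}{2q(q+1)}\left[\frac{\psi}{y^{q-1}}(r_*)+(q-1)\int_0^{r_*}\frac{\psi\,y_r}{y^q}\,dr\right].\tag{4.2}$$

The bracket is nonnegative.

### B. Upper bound

With the upper sign, (4.2) gives $K^2\le Cq\,r_*^{2\sigma-1}$. On the other hand, $y(r_*)\ge Kr_*/2$ and (3.1) give $K^3\le Cq\,r_*^{2\sigma-3}$. We use the first bound if $r_*\le q^{-1/(3+2\sigma)}$ and the second otherwise. In both cases

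$$\|(u')_+\|_q\le Cq^{2/(3+2\sigma)}.\tag{4.3}$$

In particular $\langle|u'|\rangle=2\langle(u')_+\rangle\le C$.

### C. Lower bound

We produce a gradient of order $1/T$ by adding a narrow bump to the KPZ noise during a short time $T\le1$. The bump has to follow the flow, whose speed is unbounded as $L\to\infty$. We locate it using the directed polymer.

Write $\zeta\,dt=-\partial_x\Phi(x,dt)$, so that $dh=\frac12(h''+h'^2)dt+d\Phi$. In this subsection only the initial height is normalized to zero mean. The Hopf–Cole transformation and the Feynman–Kac formula give

$$h(x,T)=\log\mathsf E_x\exp\Big[h(\gamma_T,0)+\int_0^T\Phi(\gamma_{T-t},dt)\Big],\tag{4.4}$$

where $\mathsf E_x$ averages over Brownian paths $\gamma$ starting at $x$. Let $\mu_x$ be the normalized path measure defined by (4.4), and let $X_t(x)$ be the mean of $\gamma_t$ under $\mu_x$. We need three estimates, for $0\le t\le T$.

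*(i) Spread of the path.* We use the tilt symmetry of Ref. [18]. A linear shift of the Brownian path gives

$$\log\mu_x\big(e^{\lambda(\gamma_t-x)}\big)=\tfrac12\lambda^2t+\tilde h(x+\lambda t)-h(x,T).$$

Here $\tilde h$ is evolved from $h(\cdot,T-t)$ with a Galilean transform of the noise, so it has the law of $h(\cdot,T)$. The average of the left side is therefore $\lambda^2t/2$. Adding the results for $\pm\lambda$ and applying Fatou's lemma as $\lambda\to0$ gives

$$\langle{\rm Var}_{\mu_x}\gamma_t\rangle\le t .$$

*(ii) Separation of paths.* Let $Y(x,\tau)$ be the mean position at time $T-t$ of the path that starts from $x$ at time $\tau$. It is a ratio of two solutions of the linear equation for $e^h$. Hence

$$\partial_\tau Y+uY'=\tfrac12Y'',\qquad Y(x,T-t)=x.$$

The periodic function $j=Y'-1$ starts from zero and satisfies $\partial_\tau j+(uj)'-\frac12j''=-u'$. The evolution defined by the left side does not increase the $L^1$ norm. Thus $\langle|j|\rangle\le t\langle|u'|\rangle$ at time $T$, and

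$$\langle|X_t(x)-X_t(0)-x|\rangle\le CT|x| .$$

*(iii) Removal of the high modes.* Split $\Phi=\Phi^<+\Phi^>$ into the modes with $|k|<1$ and $|k|\ge1$. Let $\mathcal H$ denote the data $h(\cdot,0)$ and $\Phi^<$. Let $\mu_0^<$ be the path measure obtained by omitting $\Phi^>$, which depends only on $\mathcal H$.

Given $\mathcal H$ and a path, the omitted term $Z$ in the exponent is a centered gaussian variable of variance at most $CT$. Hence $\langle\mu_0^<(|e^Z-1|)\rangle\le C\sqrt T$. The mean total variation distance between $\mu_0$ and $\mu_0^<$ is therefore at most $C\sqrt T$.

Let $z_t$ be the smallest median of $\gamma_t$ under $\mu_0^<$, and put $d=A\sqrt T\le1$ with $A$ large. By (i) and (iii), $|z_t-X_t(0)|\le d/12$ except with probability $C(A^{-2}+\sqrt T)$. Combining this with (i) and (ii), we find

$$\big\langle\mu_x(|\gamma_t-z_t-x|>d/4)\big\rangle\le C(A^{-2}+\sqrt T),\qquad x\in\{0,\pm d\}.\tag{4.5}$$

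Choose a smooth $\varphi$ with $1_{[-1/4,1/4]}\le\varphi\le1_{[-1/2,1/2]}$, and define the periodically continued bump

$$\Psi(y,T-t)=T^{-1}\varphi\big((y-z_t)/d\big).$$

Adding $\Psi\,dt$ to $d\Phi$ increases $h(x,T)$ by $\log\mu_x(e^I)$, where

$$I=\int_0^T\Psi(\gamma_t,T-t)\,dt\in[0,1].$$

By (4.5), this increase differs from $1$ at $x=0$, and from $0$ at $x=\pm d$, by at most $C(A^{-2}+\sqrt T)$ in the mean.

We actually add only the part $\Psi^>$ with $|k|\ge1$. Since $|\Psi-\Psi^>|\le Cd/T$, this alters the heights by at most $Cd$.

Consider the second difference

$$S=2h(0,T)-h(d,T)-h(-d,T)=\int(d-|y|)_+\,u'(y,T)\,dy .$$

It satisfies $\langle|S|\rangle\le Cd^2$. Its value $\tilde S$ after the shift therefore obeys $\langle|\tilde S-2|\rangle\le C(A^{-2}+d)$. Fixing $A$ large, we get $\Pr(\tilde S\ge1)\ge1/2$ for all small $T$.

Given $\mathcal H$, the shift of $\Phi^>$ is deterministic. Its squared Cameron–Martin norm is

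$$\kappa=\int_0^T\frac1L\sum_{|k|\ge1}|k|^{2+2\sigma}\Big|\int_0^L\Psi e^{-iky}dy\Big|^2dt\le CT^{-1}d^{-1-2\sigma}\le CT^{-3/2-\sigma}.$$

The Cameron–Martin formula and the Cauchy–Schwarz inequality give

$$\Pr(S\ge1)\ge\tfrac14\exp(-CT^{-3/2-\sigma}).$$

For large $q$, choose $T$ so that $T^{-3/2-\sigma}=q$. Then $d^2\|(u')_+\|_q\ge\|S_+\|_q\ge c$, that is,

$$\|(u')_+\|_q\ge cq^{2/(3+2\sigma)}.$$

Together with (4.3) and (3.7), this proves (1.4).

## V. Negative gradients: various ranges of $g$

### A. Upper bound in the power-law range

Let $s\ge1$ and $r_0=1/s$. Choose $F$ with $F(0)=F'(0)=0$ and $1_{[-s,s]}\le F''\le1_{[-2s,2s]}$. Since $G''=vF''$, we have $|G|\le C\min(|v|^3,s^2|v|)$. As $1<1/\alpha<3$, Eq. (3.5) gives

$$\langle|G(v(r))|\rangle\le Cr\,s^{3-1/\alpha}.$$

Integrating (2.3) over $0<r<r_0$, we find

$$\frac1{r_0}\int_0^{r_0}\langle1_{|v|\le s}\,v'^2\rangle\,dr\le C+Cs^{3-1/\alpha}\le Cs^{3-1/\alpha}.\tag{5.1}$$

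Set $x=0$. The mean of $v'=u'(r)-u'(0)$ over $0<r<r_0$ equals $v(r_0)/r_0-u'(0)$. If $\omega_{r_0}\le s$ and $|u'(0)|>2s^2$, this mean has modulus at least $s^2$, and $|v|\le s$ throughout the interval. By (3.5) and (5.1),

$$\Pr(|u'|>2s^2)\le\Pr(\omega_{r_0}>s)+Cs^{-1-1/\alpha}\le Cs^{-2a}.$$

Hence, for all $g>0$,

$$\Pr(|u'|>g)\le Cg^{-a}.\tag{5.2}$$

### B. Upper bound beyond $U^2$

We use (4.2) with the lower sign and $q\ge8$. Put $V=C_0q^{1/3}U$ and $p=3q-2$. By (3.6), we can fix $C_0\ge1$ so that

$$y^q\le rV^q/L,\qquad\langle|v|^p\rangle\le rV^p/L.$$

We claim that $K^q\le C^qV^{2q-1}/L$. We may suppose that $K^q>V^{2q-1}/L$. Since $VL\le V^4$, this implies $K^2\ge V^3\ge q$.

Let $\theta=1/(2q-2)$, so that $q+1=(1-\theta)q+\theta p$. For $r\le r_*$, Hölder's inequality and $y\ge Kr/2$ give

$$\frac\psi{y^q}\le\Big(\frac{rV^p}{Ly^q}\Big)^\theta\le2\Big(\frac Vr\Big)^{1/2}.$$

Dividing (4.2) by $K$, we obtain

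$$1\le Cr_*^{2\sigma-1}+C(Vr_*)^{1/2}.$$

Hence $r_*\ge c/V$. At $r=c/V$ we then have $(Kr/2)^q\le y^q\le rV^q/L$, which proves the claim. Thus

$$\langle(u')_-^q\rangle\le U^{-2a}\,(Cq^{2/3}U^2)^q .$$

For $g\ge CU^2$, Chebyshev's inequality with $q=c(g/U^2)^{3/2}$ gives

$$\Pr(u'<-g)\le U^{-2a}e^{-c(g/U^2)^{3/2}}.$$

After reducing $c$, we may replace $U^{-2a}$ by $Cg^{-a}$. Together with (5.2), this is the upper bound in (1.3).

### C. Lower bound in the power-law range

We must show that jumps of every size $s$ occur often enough, and that they are as thin as $1/s$. We first prove that velocity differences of order $s$ are dissipated at a definite rate. We then bound this rate by oscillations over a length $1/s$, estimating the subscale stress in the spirit of Ref. [19]. The main difficulty is to limit the contribution of shocks much stronger than $s$.

Let $\ell_0\le\ell\le L/4$ and $s=A\ell^\alpha$, where first $A$ and then $\ell_0$ will be fixed large. Choose $\epsilon\in[1/(2s),1/s]$ such that $\ell/\epsilon$ is an integer. In this subsection $v=f_2-f_1$. By Jensen's inequality it still satisfies (3.1).

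Take a continuous $\chi$ with $1_{[-s,s]}\le\chi\le1_{[-2s,2s]}$, and define $F$ by

$$F''(v)=\chi(v)-\chi(v-4s),\qquad F'(-\infty)=0,\qquad F(0)=0 .$$

Both $F'$ and $F''$ vanish outside $[-2s,6s]$. Also $|F''|\le1$, $|F'|\le4s$ and $|G|\le Cs^2|v|$. By (2.2),

$$\begin{aligned}\mathcal A&:=\int_\epsilon^\ell\langle F''(v)\,v'\,(m_2-m_1)\rangle\,dr\\&=\frac12\int_\epsilon^\ell B_\epsilon\langle F''\rangle\,dr-\langle G(v(\ell))\rangle+\langle G(v(\epsilon))\rangle .\end{aligned}\tag{5.3}$$

*Step 1: $\mathcal A$ is large.* Put $b=\int_0^\ell B\asymp\ell^{3\alpha}$. For $r\le\ell$ we have

$$\langle F''\rangle\ge1-2\Pr(|v|>s)\ge1-C/A.$$

Also $\int_\epsilon^\ell B_\epsilon\ge b-C\ell$ and $|\langle G(v(\epsilon))\rangle|\le Cs^2$.

For $t\ge0$ we have $G(t)\le t^3/6$. The function $-G(-t)$ is convex on $t\ge0$ and equals $t^3/6$ for $t\le s$. Since $\langle v_-\rangle=\langle v_+\rangle\le s$, Jensen's inequality gives, with $v=v(\ell)$,

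$$\mathcal A\ge\Big[\frac b2-\frac{\langle v_+^3\rangle}6\Big]+\frac{\langle v_+\rangle^3}6-\frac{Cb}A-C\ell-Cs^2 .$$

The bracket is nonnegative by (3.1) with $q=3$. If it is less than $b/4$, then $\langle v_+^3\rangle\ge3b/2$. In that case $\langle v_+^3\rangle^3\le\langle v_+\rangle\langle v_+^4\rangle^2$ and (3.1) give $\langle v_+\rangle\ge c\ell^\alpha$.

The first two terms therefore always sum to at least $cb$, with $c$ independent of $A$. Since $3\alpha>1$, we can now fix $A$ and $\ell_0$ so that

$$\mathcal A\ge cs^3 .\tag{5.4}$$

*Step 2: a bound on the stress.* Let $J=[-\ell,3\ell]$ and $M=s+\rho(J)$. By (3.2), $\|M\|_p\le C_ps$ for every $p$. For $0\le i<\ell/\epsilon$, put

$$I_i=[i\epsilon,(i+1)\epsilon],\qquad\omega_i=\omega([i\epsilon,(i+2)\epsilon]),\qquad\eta_i=\min(\omega_i,M).$$

Suppose that $x_1\in I_i$, $\epsilon\le r\le\ell$ and $v\ge-2s$. The averaging window of $x_1$ lies to the left of that of $x_2$. On the window of $x_1$ we therefore have

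$$u\ge f_2-\rho(J)\ge f_1-2M.$$

The variance on a window is at most $(\max u-f)(f-\min u)$ [20]. Hence $R(x_1)\le2\omega_i\eta_i$. Since $|f_1'|\le\omega_i/\epsilon\le2s\omega_i$, we obtain

$$|m_1|\le C\omega_i(s+\eta_i).\tag{5.5}$$

If instead $x_2\in I_i$, then $u\le f_2+2M$ on its window, and (5.5) holds for $m_2$. This bound is only linear in the strength of a strong shock.

*Step 3: an upper bound on $\mathcal A$.* Expand

$$v'(m_2-m_1)=f_1'm_1+f_2'm_2-f_2'm_1-f_1'm_2 .$$

In the third term fix $x_1=0$. Then $F''(v)f_2'=\partial_rF'(v)$, so the integral over $r$ reduces to boundary values of $m_1F'(v)$. By (5.5), its contribution is at most $Cs\langle M\,\omega([0,2\epsilon])\rangle$. This is at most $Cs^2$, by Hölder's inequality and (3.6). The fourth term is treated in the same way with $x_2=0$.

In the first term, use homogeneity to average $x_1$ over $[0,\ell]$, and integrate over $x_1$ before $x_2$. For fixed $x_2$,

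$$\int_{I_i}|F''(f_2-f_1)|\,|f_1'|\,dx_1\le C\eta_i .$$

The bound by $\omega_i$ is immediate. For the bound by $CM$, write $|f'|=2(f')_+-f'$. The first part contributes at most $2\rho(J)$, because $f'\le\rho(J)/\epsilon$. The second is an exact derivative and contributes at most $\int|F''|\le8s$.

The second term is symmetric to the first. Altogether,

$$\mathcal A\le Cs^2+C\Big\langle\sum_i\omega_i\,\eta_i\,(s+\eta_i)\Big\rangle .\tag{5.6}$$

*Step 4: small oscillations are negligible.* Since $\omega_i$ is at most the integral of $|u'|$ over an interval of length $2\epsilon$,

$$\langle(\omega_i-2\epsilon g)_+\rangle\le2\epsilon\,\langle(|u'|-g)_+\rangle\qquad(g>0).\tag{5.7}$$

With (5.2) and $a>1$, this gives $\Pr(\omega_i>t)\le C(\epsilon/t)^a$. For $\delta<1$, the terms of (5.6) with $\omega_i\le\delta s$ therefore contribute at most

$$C\,\frac\ell\epsilon\,s\,\epsilon^a(\delta s)^{2-a}\le C\delta^{2-a}s^3 .$$

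Fix $\delta$ small and enlarge $\ell_0$ if necessary. Then (5.4) and (5.6) imply

$$\langle M^2\Sigma\rangle\ge cs^3,\qquad\text{where }\ \Sigma=\sum_i(\omega_i-\delta s/2)_+ .\tag{5.8}$$

*Step 5: conclusion.* Fix $1<p<1/\alpha$. Apply (3.4) to the even and the odd $i$ separately. With (3.3) and (3.6), this gives $\|\Sigma\|_p\le Cs$.

All moments of $M/s$ are bounded. Hölder's inequality and interpolation therefore give

$$\langle M^2\Sigma\rangle\le Cs^2\langle\Sigma\rangle^{1/2}\|\Sigma\|_p^{1/2}.$$

By (5.8), $\langle\Sigma\rangle\ge cs$.

Take $g=\delta s^2/4$, so that $2\epsilon g\le\delta s/2$. Summing (5.7) over $i$ yields

$$\int_g^\infty\Pr(|u'|>t)\,dt\ge\frac{cs}\ell\ge cg^{1-a}.$$

By (5.2), the range $t>C_1g$ contributes at most half of this lower bound if $C_1$ is large. As $\ell$ runs over $[\ell_0,L/4]$, we conclude that there are constants $g_0,c_1$ with

$$\Pr(|u'|>g)\ge cg^{-a}\qquad(g_0\le g\le c_1U^2).\tag{5.9}$$

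### D. Lower bound beyond $U^2$

Here we condition on a large initial velocity and follow the dissipation of its energy.

Let $V/U$ be large, and put $n=(V/U)^3$. Let $Q$ be the law conditioned on $|\hat u|\ge V$ at time $0$. By Section III C this event has probability at least $e^{-Cn}$. It is translation invariant, so under $Q$ the field $u$ is a homogeneous solution for $t\ge0$.

For any random variable $X$ and $p\ge1$,

$$\|X\|_{L^p(Q)}\le\|X\|_{L^{pn}(Q)}\le C\|X\|_{pn}.$$

Thus under $Q$ the field $n^{-1/3}u$ satisfies (3.2) at every time. It follows that

$$Q(\omega_r>s)\le C\,\frac rL\Big(\frac Vs\Big)^{1/\alpha},\qquad\|u\|_{L^4(Q)}\le CV .\tag{5.10}$$

Let $T=A'L/V$ with $A'\ge1$. Write $\langle\!\langle\cdot\rangle\!\rangle$ for the average over $Q$ and over $0\le t\le T$.

Take $F=v_+^3$ in (2.3) and integrate in $r$ and $t$. For $r\le L$ this gives

$$\langle\!\langle v_+^4\rangle\!\rangle\le CU^3V+CV^4/A' .$$

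Because $u$ has zero mean, $u_-(x)$ is bounded by the mean over $r$ of $(u(x+r)-u(x))_+$. Likewise $u_+(x)$ is bounded by the mean of $(u(x)-u(x-r))_+$. So $\langle\!\langle u^4\rangle\!\rangle\le V^4/4$ once $A'$ is fixed large and $V/U$ is large enough.

Under $Q$, the mean of $u^2$ therefore falls from at least $V^2$ to at most $V^2/2$ within the time $T$. By the energy balance, its rate of decrease is at most the mean of $u'^2$. Hence

$$\langle\!\langle u'^2\rangle\!\rangle\ge\frac{V^2}{2T}\ge\frac{cV^3}L .\tag{5.11}$$

Now repeat Section V A for this average, with (5.10) in place of (3.5). Since $0\le F\le2s|v|$ there, the time derivative adds at most $CsV/T$ to (5.1). For $1\le s\le V$ we get

$$s^4\,\langle\!\langle1_{|u'|>2s^2}\rangle\!\rangle\le C\,\frac{V^3}L\Big[\Big(\frac sV\Big)^{3-1/\alpha}+\frac sV\Big].$$

Sum this over dyadic $s\le\sqrt\delta\,V$, and note that $V^3/L\ge L^{2\sigma-1}$ is large. For a small fixed $\delta$, gradients below $\delta V^2$ then supply at most half of the lower bound in (5.11).

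Removing the conditioning and using stationarity, we obtain

$$\langle u'^2\,1_{|u'|>\delta V^2}\rangle\ge e^{-Cn}\,U^3/L .$$

The upper bounds already proved give $\langle u'^4\rangle\le CU^7/L$. By the Cauchy–Schwarz inequality,

$$\Pr(|u'|>\delta V^2)\ge\frac{e^{-Cn}}{UL}.$$

For $g\ge c_1U^2$, take $V$ to be a large fixed multiple of $\sqrt g$. This yields

$$\Pr(|u'|>g)\ge cg^{-a}e^{-C(g/U^2)^{3/2}}.\tag{5.12}$$

### E. Summary of results

By (5.9), the bound (5.12) holds for all $g\ge g_0$. By (1.4), positive gradients account for less than half of it once $g$ exceeds a constant. Smaller values of $g$ are covered by monotonicity. This completes the proof of (1.3) and of the theorem.

For a sufficiently large fixed $\Lambda$, Eq. (1.3) gives

$$\Pr(-\Lambda g\le u'<-g)\asymp g^{-a}\qquad(1\le g\le U^2).$$

A histogram with logarithmic bins therefore has the form

$$P(u')\asymp|u'|^{-3/2-3/(4\sigma)}.$$

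Integrating (1.3) and (1.4) gives all the intermittency exponents of the gradient. With constants that also depend on $q$,

$$\langle|u'|^q\rangle\asymp\begin{cases}1,&0<q<a,\\ \log{\rm Re},&q=a,\\ {\rm Re}^{\,q/a-1},&q>a.\end{cases}$$

In particular, the flatness of $u'$ is of order ${\rm Re}$. As a check, $q=2$ gives $\langle u'^2\rangle\asymp L^{2\sigma-1}$, which is the order of the energy input in (1.2).

| $\sigma$ | $\to1/2$ | $3/4$ | $1$ | $5/4$ | $\to3/2$ |
|---|---|---|---|---|---|
| Power-law exponent of $P(u')$, $u'<0$ | $3$ | $5/2$ | $9/4$ | $21/10$ | $2$ |
| Exponent of $-\log\Pr(u'>g)$ | $2$ | $9/4$ | $5/2$ | $11/4$ | $3$ |

## VI. Discussion and conclusions

For $1/2<\sigma<3/2$, both tails of the gradient distribution depend on the noise correlation. The power-law exponent decreases continuously from $3$ to $2$, and takes the value $5/2$ of Ref. [15] only at $\sigma=3/4$. The simulations there used 1024 grid points and a hyperviscous term, so they need not resolve this variation.

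Our result does not conflict with the exponent $7/2$ for smooth forces [3]. That law describes gradients outside shocks in the inviscid limit, whereas (1.3) describes gradients on and below the dissipation scale.

The positive tail connects gaussian decay at $\sigma=1/2$ to Polyakov's cubic decay at $\sigma=3/2$. The distributions of $u$ and $h$ may look gaussian near their centers, but (1.5) shows that they are not gaussian and do not become so as $\nu\to0$. Their cubic tails agree with the prediction of Falkovich and Lebedev [6].

The bounds determine exponents and not amplitudes. They concern cumulative probabilities, or equivalently binned densities, and not pointwise values of the density. We have not treated $\sigma\le1/2$ or $\sigma\ge3/2$.

## Appendix: Regularity of the stationary solution

For $\sigma>1/2$ the mean energy input is finite. Global solvability and the construction of a stationary solution by time averaging are classical [21]. Starting from $u=0$ produces a homogeneous stationary solution. Uniqueness is not needed here.

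Our calculations use the fact that $u(\cdot,t)\in C^1$ and that all moments of its $C^1$ norm are finite. For this purpose the constants may depend on $L$.

Let $z$ solve (1.1) without the nonlinear term, with $z=0$ initially. It is a continuous gaussian process in $C^1$, because $\sum_k|k|^{-2\sigma+\delta}<\infty$ for small $\delta>0$. Itô's formula for the energy then shows that

$$H=1+\sup_{t\le1}\|u\|_{L^2}+\sup_{t\le1}\|z\|_{C^1}$$

has all moments. For $t\le1$, the heat semigroup $P_t$ satisfies

$$\|\partial_xP_t(uu')\|_\infty\le Ct^{-3/4}\|u\|_{L^2}\|u'\|_\infty .$$

Apply Duhamel's formula to $u-z$ on a time interval of length $cH^{-4}$ ending at $t=1$. With $\tau$ the elapsed time, this estimate closes in the norm $\sup_\tau\tau^{3/4}\|(u-z)'\|_\infty$. It gives $\|u'(\cdot,1)\|_\infty\le CH^4$, as required.
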